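# Hub Synchronization for Arbitrary Oscillators in Scale-Free Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hubs of a scale-free network are expected to synchronize while the poorly connected nodes stay incoherent. Nonlinear proofs have been confined to special classes of maps. We treat differential equations with an arbitrary Lipschitz vector field, on any network with a power-law degree tail, and assume neither mixing nor hyperbolicity. Without noise, stable hubs of nearly equal degree synchronize on times short compared with $\log k_n$, where $k_n$ is the largest degree, and this scale cannot be improved. Independent noise whose amplitude is only a negative power of $k_n$ sustains the synchronization, in time average, forever. A counterexample shows that noise of polynomial size is also necessary.

---

Many natural and engineered systems are networks of oscillators, and their function often depends on which units move together [1]. When all units follow one trajectory, the master stability function decides whether that motion is stable [2]. Scale-free networks rarely reach this state, because their degrees are too widely spread [3].

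Pereira proposed that the hubs of such a network synchronize nevertheless, for general node dynamics, once their master stability function is negative [4]. His argument treats the low-degree nodes as uncorrelated signals. It is supported by a linear analysis about one common trajectory, which the unsynchronized nodes do not stay near. The nonlinear, long-time question was thus left open.

Later work developed the mean-field picture [5] and proved it for maps. Pereira, van Strien and Tanzi reached exponentially long times for Bernoulli maps, assuming hyperbolic hub dynamics and a gap between high and low degrees [6]. Bian, Lamb and Pereira covered random power-law graphs of random circle maps, under a shadowing hypothesis that they verify for uniform contractions [7]. Time-uniform results for noisy mean-field systems typically require the coupling to be weak compared with the relaxation rate of one unit [8]. For a general vector field with noise amplitude $\sigma$, that rate can be as small as $e^{-c/\sigma^2}$.

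In this letter we prove hub synchronization for differential equations with no assumption on the ergodic properties of the nodes or on degree correlations. We also show that the phenomenon can be short-lived without noise, even if the hubs contract globally. Noise that is polynomially small in the largest degree makes it permanent.

Our approach is to regard each pair of low-degree nodes as two isolated oscillators under a weak forcing, which may depend on the whole past of the network. We bound the response to such forcing without using a relaxation rate. It follows that all hubs receive nearly the same input. We first state the results, then prove them, and finally construct the counterexamples.

Consider a simple undirected graph with adjacency matrix $A$ and degrees $1\le k_1\le\dots\le k_n$. The states lie in a compact convex set $Q\subset\mathbb R^m$ with nonempty interior and obey

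$$
dx_i=\Big\{F(x_i)+\frac{\alpha}{k_n}\sum_jA_{ij}\big[E(x_j)-E(x_i)\big]\Big\}dt+\sigma\,dW_i+dK_i . \tag{1}
$$

Here $F,E:Q\to\mathbb R^m$ are Lipschitz, $L$ is the Lipschitz constant of $F$, $\alpha>0$, $0\le\sigma\le1$, and the $W_i$ are independent Brownian motions. The term $dK_i$ is normal reflection at the boundary of $Q$, which keeps rare excursions bounded [9]. Its defining inequality is

$$(z-x_i)\cdot dK_i\ge0\quad\text{for all } z\in Q,$$

so reflection never increases the distance between two solutions. If $\sigma=0$ and $Q^n$ is forward invariant, Eq. (1) is exactly the model of Ref. [4]. The initial states are independent of each other and of the noise, with an arbitrary common law. The constant $C$ depends only on $F,E,Q$.

Introduce the effective coupling and the local field,

$$\beta_i=\frac{\alpha k_i}{k_n},\qquad \Phi_i=\frac1{k_i}\sum_jA_{ij}E(x_j).$$

The drift of node $i$ is then $F(x_i)+\beta_i[\Phi_i-E(x_i)]$. We measure errors on a horizon $T\ge1$ by

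$$\langle\psi\rangle_T=\frac1T\int_0^\infty e^{-t/T}\,\mathbb E\,\psi(t)\,dt .$$

For $\psi\ge0$, the ordinary average of $\mathbb E\psi$ over $[0,T]$ is at most $e\langle\psi\rangle_T$. Define

$$
r(\delta)=\min\Big\{1,\ \delta^{\frac1{2(L+1)T}},\ \frac{\delta\sqrt T}{\sigma},\ \frac{\delta}{\sigma^{4m+2}}\Big\},\qquad
h_a=\frac1{k_a}+\frac1{k_a}\sum_jA_{aj}\,r(\beta_j). \tag{2}
$$

The last two entries of $r$ are omitted if $\sigma=0$. Note that the last entry does not involve $T$.

**Theorem 1.** *For every graph, every $T\ge1$ and all nodes $a,b$,*

$$\langle|\Phi_a-\Phi_b|^2\rangle_T\le C(h_a+h_b). \tag{3}$$

*Let $Y$ be a pair of independent uncoupled oscillators with the same initial law and noise amplitude as the nodes. For $i\ne j$ and every 1-Lipschitz $f:Q\times Q\to[0,1]$,*

$$|\langle f(x_i,x_j)\rangle_T-\langle f(Y)\rangle_T|\le C\,[r(\beta_i)+r(\beta_j)]. \tag{4}$$

Equal inputs synchronize two hubs if a hub forgets its initial state. Call $\beta$ *stable* if for every $\zeta>0$ there is a time $\tau$ with the following property. For every continuous input $\Phi(t)$ in the convex hull of $E(Q)$, any two reflected solutions of

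$$\dot y=F(y)+\beta\,[\Phi(t)-E(y)] \tag{5}$$

are within distance $\zeta$ at time $\tau$. The master stability function tests Eq. (5) only near an isolated trajectory $s(t)$, with the input $E(s(t))$. A sufficient condition for stability is the usual contraction inequality [10]: for some $\lambda>0$ and all $x,x'\in Q$,

$$(x-x')\cdot\big[F(x)-F(x')-\beta(E(x)-E(x'))\big]\le-\lambda|x-x'|^2. \tag{6}$$

**Theorem 2.** *Write $e_{ab}=h_a+h_b+1/T$.*

*(a) If $\beta$ is stable, then for each $\zeta>0$ there is $C'$, depending only on $F,E,Q,\beta,\zeta$, such that*

$$\langle|x_a-x_b|^2\rangle_T\le3\zeta^2+C'\big[e_{ab}+\sigma^2+(\beta_a-\beta)^2+(\beta_b-\beta)^2\big].$$

*(b) If Eq. (6) holds for $\beta=\beta_a$, then, with $C'$ depending only on $F,E,Q,\beta_a,\lambda$,*

$$\langle|x_a-x_b|^2\rangle_T\le C'\big[e_{ab}+\sigma^2+(\beta_a-\beta_b)^2\big].$$

*(c) If $E$ is the identity and $\beta_a,\beta_b\ge2$, then*

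$$\langle|x_a-x_b|^2\rangle_T\le C\Big[e_{ab}+\frac{\log\beta_a}{\beta_a}+\frac{\log\beta_b}{\beta_b}\Big].$$

We now specialize to scale-free networks. All we need is a power-law tail with its natural cutoff: for fixed $\gamma>2$ and $C_0$,

$$\#\{j:k_j\ge k\}\le C_0(k_n/k)^{\gamma-1}\qquad(k\ge1). \tag{7}$$

Fix $0<\nu<1/(\gamma-1)$ and split the neighbors of $a$ at degree $k_n^{1-\nu}$. However the network is wired,

$$h_a\le r(\alpha k_n^{-\nu})+\frac{1+C_0k_n^{\nu(\gamma-1)}}{k_a}. \tag{8}$$

Inserting Eq. (8) into Theorem 2(a) gives our main conclusion.

**Corollary.** *Assume Eq. (7) and fix $\alpha$. As $n\to\infty$, let $\sigma\to0$, $T\to\infty$, and let $\beta_a,\beta_b$ tend to a stable $\beta>0$. Then $\langle|x_a-x_b|^2\rangle_T\to0$ in each of the following cases:*

1. *$T\ll\log k_n$, where $\sigma=0$ is allowed;*
2. *$T\ll\sigma^2k_n^{2\nu}$;*
3. *$\sigma\gg k_n^{-\nu/(4m+2)}$, with no upper bound on $T$.*

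In each case, Eq. (4) shows that two nodes of degree below $k_n^{1-\nu}$ have asymptotically the time-averaged joint statistics of uncoupled oscillators. They are no more synchronized than at $\alpha=0$. In case 3 the conclusion also holds for the infinite-time average, almost surely and from *every* initial condition of the network [11].

One may take $\nu=1$ if the fraction of a hub's neighbors with degree above $k$ tends to zero as $k\to\infty$, uniformly in $n$. To see this, split the sum in Eq. (2) at a large fixed degree.

Theorem 2(c) removes the requirement of nearly equal degrees. Take $\sigma=k_n^{-\nu'/(4m+2)}$ with $0<\nu'<\nu$, and $\alpha=k_n^\mu$ with $\mu>0$ small. By Eq. (8), any two nodes of degree above $k_n^{1-\mu/2}$ then synchronize on all long horizons. For an exact power law, the size of this cluster grows as a power of $n$.

We illustrate the stability hypothesis with two examples. If $E$ is the identity, Eq. (6) holds for every $F$ once $\beta>L$. For the Lorenz field with parameters $(10,28,8/3)$, coupled through the first component, set $\xi=x-x'$ and let subscripts denote components. The left side of Eq. (6) equals

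$$-(10+\beta)\xi_1^2-\xi_2^2-\tfrac83\xi_3^2+(38-x_3)\xi_1\xi_2+x_2\xi_1\xi_3 .$$

It is negative definite once $\beta+10>\max_Q[(38-x_3)^2/4+3x_2^2/32]$.

We turn to the proofs. Let $G$ be an $L$-Lipschitz field on a compact convex set $\Omega\subset\mathbb R^d$ with nonempty interior and diameter $R$. A *$\delta$-forced* process solves

$$dX=[G(X)+v]\,dt+\sigma\,dW+dK,\qquad |v|\le\delta,$$

where $v$ is progressively measurable in a filtration $\mathcal F_t$ for which $W$ is a Brownian motion. Let $P_t$ be the unforced semigroup and $P=P_1$. The first lemma uses coupling by change of measure, and its part (a) is Wang's Harnack inequality [12].

**Lemma 1.** *Let $\sigma>0$, let $X$ be $\delta$-forced with $X_0=z$, and let $x\in\Omega$. Put $\omega=[\delta+(L+1)|z-x|]/\sigma$. For bounded measurable $\varphi$:*

*(a) $[\mathbb E\varphi(X_1)]^2\le e^{\omega^2}P\varphi^2(x)$.*

*(b) Suppose $\ell\ge2$, $\omega\sqrt\ell\le1$, $P|\varphi|(x)\le\Delta$ and $\sup|\varphi|\le e^\ell\Delta$. Then, for a universal $C_1\ge1$,*

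$$|\mathbb E\varphi(X_1)-P\varphi(x)|\le C_1\omega\sqrt\ell\,\Delta .$$

*Proof.* For $t<1$, let $X'$ start at $x$, use the same $W$, and carry the forcing

$$v'=v+\Big(L+\frac1{1-t}\Big)(X-X').$$

Then $d|X-X'|^2\le-2|X-X'|^2dt/(1-t)$, so $|X_t-X'_t|\le(1-t)|z-x|$. Hence $|v'|\le\sigma\omega$, and $X'_t\to X_1$ as $t\to1$.

By Girsanov's theorem, $X'$ is unforced under an equivalent measure $\tilde{\mathbb P}$. Under this measure $X_1$ has law $P(x,\cdot)$. The density is $Z=d\mathbb P/d\tilde{\mathbb P}=\exp(M_1-[M]_1/2)$, where $M$ is a continuous $\tilde{\mathbb P}$-martingale with $[M]_1\le\omega^2$. Thus $\tilde{\mathbb E}Z^j\le e^{j(j-1)\omega^2/2}$ for $j\ge1$, and Cauchy–Schwarz gives (a).

For (b), take norms under $\tilde{\mathbb P}$. We have $\|Z\|_{2\ell}\le e$. Since $M_1$ is sub-Gaussian, $\|\log Z\|_{2\ell}=O(\omega\sqrt\ell)$. The inequality $|Z-1|\le(1+Z)|\log Z|$ now gives $\|Z-1\|_\ell=O(\omega\sqrt\ell)$. Also

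$$\|\varphi(X_1)\|_{\ell/(\ell-1)}\le\Delta^{1-1/\ell}(\sup|\varphi|)^{1/\ell}\le e\Delta .$$

Hölder's inequality concludes the proof. ∎

The error in (b) is relative: it is small wherever the one-step fluctuation $\Delta$ is small. For finite Markov chains, relative errors in the transition probabilities affect the stationary law by an amount controlled by the number of states, whatever the mixing time [13]. The last entry of $r$ expresses the same principle, with cells of size $\sigma^2$ in the role of states. We need it for history-dependent forcing, and give a full proof.

**Lemma 2.** *Let $\Omega=Q\times Q$ and $G=(F,F)$, so that $d=2m$. Let $X$ be $\delta$-forced and $Y$ unforced, with the same initial law. For every 1-Lipschitz $f:\Omega\to[0,1]$,*

$$|\langle f(X)\rangle_T-\langle f(Y)\rangle_T|\le C\,r(\delta).$$

*Proof.* We may assume $\delta<1$. With common noise and initial point, Gronwall's inequality gives $|X_t-Y_t|\le\delta e^{(L+1)t}$. This is at most $\sqrt\delta$ until time $\log(1/\delta)/(2L+2)$, and later times have weight $\delta^{1/[2(L+1)T]}$. This proves the second entry of $r$.

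By the Girsanov formula and Pinsker's inequality, the laws at time $t$ differ by at most $\delta\sqrt t/(2\sigma)$ in total variation. This proves the third entry.

For the fourth, we allow any measurable $f:\Omega\to[0,1]$ and first work at integer times. Put

$$\theta=1-e^{-1/T},\qquad u=\theta\sum_{t\ge0}(1-\theta)^tP^tf,\qquad\bar u=Pu .$$

Then $0\le u\le1$, $u=\theta f+(1-\theta)\bar u$, and $|u-\bar u|\le\theta$. Define

$$\Delta(x)=\theta+\int|u(y)-u(x)|\,P(x,dy),\qquad \ell=2+\frac{(L+1)^2R^2}{\sigma^2}.$$

Fix $x$, and let $\varphi=u-u(x)$ and $S=\sup|\varphi|$. By Lemma 1(a), for every $z$,

$$|\varphi(z)|\le\theta+P|\varphi|(z)\le\Delta(x)+\big[e^{\ell-2}S\,\Delta(x)\big]^{1/2}.$$

Therefore $S\le(2+e^{\ell-2})\Delta(x)\le e^\ell\Delta(x)$. So Lemma 1(b) applies, with $\Delta=\Delta(x)$, to $\varphi$ and to every function bounded pointwise by $|\varphi|$. In particular,

$$|\bar u(z)-\bar u(x)|\le\frac{\Delta(x)}4\quad\text{if}\quad|z-x|\le\rho:=\frac{\sigma}{4C_1(L+1)\sqrt\ell}. \tag{9}$$

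Let $dz$ be normalized volume on $\Omega$. By convexity, the points of $\Omega$ within distance $\rho$ of $x$ have volume at least

$$\kappa=\min(1,\rho/R)^d\ge\sigma^{2d}/C .$$

We control the sum of $\Delta$ along a trajectory with the function

$$V(y)=\int_\Omega|u(y)-\bar u(z)|\,dz\in[0,1].$$

Write $PV(x)=\int J(z)\,dz$, where $J(z)=\int|u(y)-\bar u(z)|\,P(x,dy)$. Jensen's inequality gives $J(z)\ge|\bar u(x)-\bar u(z)|$ for all $z$. For $|z-x|\le\rho$, the triangle inequality and Eq. (9) give more:

$$J(z)\ge\Delta(x)-2\theta-\frac{\Delta(x)}4\ge|\bar u(x)-\bar u(z)|+\frac{\Delta(x)}2-2\theta .$$

Integrating over $z$ and using $|u-\bar u|\le\theta$, we obtain

$$PV(x)\ge V(x)+\frac\kappa2\Delta(x)-3\theta. \tag{10}$$

Now let $\eta=C_1\delta\sqrt\ell/\sigma$ and suppose $\eta\le\kappa/4$. Since $|V-V(x)|\le|u-u(x)|$, Lemma 1(b) with $z=x=X_t$ applies conditionally on $\mathcal F_t$ and gives

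$$\big|\mathbb E[\psi(X_{t+1})\mid\mathcal F_t]-P\psi(X_t)\big|\le\eta\,\Delta(X_t)\qquad\text{for }\psi=u\text{ and }\psi=V. \tag{11}$$

Equations (10) and (11) imply

$$\frac\kappa4\,\mathbb E\Delta(X_t)\le\mathbb EV(X_{t+1})-\mathbb EV(X_t)+3\theta .$$

Multiply by $(1-\theta)^t$ and sum. Because $0\le V\le1$, the increments of $V$ contribute at most 1. Hence

$$\sum_{t\ge0}(1-\theta)^t\,\mathbb E\Delta(X_t)\le\frac{16}\kappa .$$

Next iterate $u=\theta f+(1-\theta)Pu$ along $X$, using Eq. (11) for $u$ at each step. Since $\mathbb Eu(X_0)=\theta\sum_t(1-\theta)^t\mathbb Ef(Y_t)$, the result is

$$\Big|\theta\sum_{t\ge0}(1-\theta)^t\big[\mathbb Ef(X_t)-\mathbb Ef(Y_t)\big]\Big|\le\frac{16\eta}\kappa\le\frac{C\delta}{\sigma^{2d+2}}. \tag{12}$$

If $\eta>\kappa/4$, this bound is trivial.

Finally, apply Eq. (12) to $P_sf$ for $0\le s\le1$. Pinsker's inequality gives $|\mathbb Ef(X_{t+s})-\mathbb EP_sf(X_t)|\le\delta/\sigma$. Averaging over $s$ with the probability density $e^{-s/T}/(T\theta)$ turns the sum into $\langle\cdot\rangle_T$. ∎

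*Proof of Theorem 1.* For $i\ne j$, the pair $(x_i,x_j)$ is $\delta$-forced with $\delta\le C\max(\beta_i,\beta_j)$, whatever the other nodes do. The function $r$ is nondecreasing, and $r(C\delta)\le Cr(\delta)$ for $C\ge1$. So Lemma 2 gives Eq. (4).

Put $c_j=A_{aj}/k_a-A_{bj}/k_b$. Then

$$\sum_jc_j=0,\qquad\sum_j|c_j|\le2,\qquad\sum_jc_j^2\le\frac1{k_a}+\frac1{k_b}.$$

With $B=\langle E(Y_1)\cdot E(Y_2)\rangle_T$, the first identity lets us write

$$\langle|\Phi_a-\Phi_b|^2\rangle_T=\sum_{i,j}c_ic_j\big[\langle E(x_i)\cdot E(x_j)\rangle_T-B\big].$$

The diagonal terms total at most $C\sum_jc_j^2$. By Eq. (4), after rescaling the test function, the others total at most $C\sum_j|c_j|\,r(\beta_j)$. This proves Eq. (3). ∎

*Proof of Theorem 2.* (a) On $[t,t+\tau]$, let $y_a$ and $y_b$ solve Eq. (5) with the same input $\Phi_a$, starting from $x_a(t)$ and $x_b(t)$. They end within distance $\zeta$. The drift of $x_b$ differs from that of Eq. (5) by

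$$\beta(\Phi_b-\Phi_a)+(\beta_b-\beta)[\Phi_b-E(x_b)],$$

and similarly for $x_a$. Apply Itô's formula and Gronwall's inequality to $|x_a-y_a|^2$ and $|x_b-y_b|^2$. At time $t+\tau$ they give

$$\mathbb E|x_a-x_b|^2\le3\zeta^2+C'\Big[\sigma^2+(\beta_a-\beta)^2+(\beta_b-\beta)^2+\int_t^{t+\tau}\mathbb E|\Phi_a-\Phi_b|^2ds\Big].$$

Average over $t$ and use Eq. (3). The initial interval $[0,\tau]$ contributes at most $C\tau/T$.

(b) Let $\psi(t)=\mathbb E|x_a-x_b|^2$. Itô's formula and Eq. (6) give, in integrated form,

$$\dot\psi\le-\lambda\psi+\frac C\lambda\big[\beta_a^2\,\mathbb E|\Phi_a-\Phi_b|^2+(\beta_a-\beta_b)^2\big]+2m\sigma^2 .$$

Average, and note that $\langle\dot\psi\rangle_T\ge-\psi(0)/T$.

(c) Fix $t$, and put $z=\Phi_a(t)\in Q$ and $s=(\log\beta_a)/\beta_a$. A neighbor with $\beta_j\le1$ has bounded drift, so its mean square displacement over a time at most $s$ is at most $Cs$. The other neighbors have $r(\beta_j)=1$, so their fraction is at most $h_a$. Thus $\mathbb E|\Phi_a-z|^2\le C(s+h_a)$ throughout $[t,t+s]$. On this interval,

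$$\frac d{dt}\mathbb E|x_a-z|^2\le-\beta_a\mathbb E|x_a-z|^2+\beta_a\mathbb E|\Phi_a-z|^2+C .$$

Hence $\mathbb E|x_a-\Phi_a|^2\le C(s+h_a)$ at time $t+s$. Do the same for $b$, average, and use Eq. (3). ∎

It remains to show that the noise cannot be dropped. In both examples below the hubs satisfy Eq. (6), so their master stability function is negative. They first synchronize, by the Corollary, and later separate.

**Theorem 3.** *Let $Q=[-2,2]^2$ and let $E$ be the identity. In each case below there are a smooth $F$ and an initial law such that the statement holds for every fixed $\alpha\ge L+1$. For $\sigma=0$, the set $Q^n$ is forward invariant.*

*(a) Let $\sigma=0$. Take any networks satisfying Eq. (7) in which any two nodes have $o(k_n)$ common neighbors, and two hubs with $\beta_a,\beta_b\ge L+1$. With probability tending to $1/2$, $|x_a-x_b|\ge1$ for all $t\ge2\log k_n$.*

*(b) Let $\sigma^2k_n\log k_n\to0$. Let $a$ and $b$ have degree $k_n$, and let each have $k_n-1$ neighbors of degree one. The rest of the network is arbitrary, and the initial law has a bounded density. There is a constant $C'$ such that, with probability tending to $1/2$, $|x_a-x_b|\ge1$ for $C'k_n\log k_n\le t\le k_n^2$. If $\sigma=0$, this continues for all later times.*

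*Proof.* Write $x=(p,q)$, $k=k_n$ and $\varepsilon=\alpha/k$. Choose a smooth odd function $w$ with

- $w(s)=s$ for $|s|\le1/4$, and $0<w(s)\le s$ on $(0,1)$;
- $w(1)=0$, $w'(1)<0$, and $w<0$ on $(1,2]$.

Low-degree nodes will sit near $p=\pm1$ and hubs near $p=0$. In both cases $F$ does not point outward on the boundary of $Q$, which gives the invariance.

(a) Take $F=(w(p),\,w(q)+g(p))$. Here $g\not\equiv0$ is smooth, odd, nonnegative for $p>0$, supported in $1/4\le|p|\le1/2$, and satisfies $\max|g|<|w(2)|$. Start node $j$ at $(s_j,0)$, with independent fair signs $s_j$.

Choose $\beta_0>0$ so small that every node with $\beta_j\le\beta_0$ keeps $|p_j-s_j|\le1/4$, and hence $g(p_j)=0$. Call the other nodes *large*. By Eq. (7), their number is at most a constant $M$.

Let $U$ be the maximum of $|q_j|$ over the nodes that are not large. Its upper right derivative is at most $U+2M\varepsilon$, so $U\le2M\varepsilon e^t$. Define $t_1=\log k+O(1)$ by $\varepsilon e^{t_1}=1/(8M)$. Until $t_1$, these nodes have $w(q_j)=q_j$.

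Call a neighbor of $a$ *private* if its degree is at most $k/\log^2k$ and $a$ is its only large neighbor. By Eq. (7) and the assumption on common neighbors, all but $o(k)$ neighbors of $a$ are private. They satisfy $p_j=s_j+o(1)$ at all times. By the law of large numbers, with probability tending to one, the $p$-component of $\Phi_a$ is $o(1)$ for all $t$. Its $q$-component is $O(\varepsilon e^t)$ for $t\le t_1$.

Since $F$ is odd, we may take $s_a=1$. Contraction gives $x_a=y+o(1)+O(\varepsilon e^t)$ for $t\le t_1$, where

$$\dot y=F(y)-\beta_ay,\qquad y(0)=(1,0).$$

The $p$-component of $y$ decreases to zero through the support of $g$. Its $q$-component $q_y$ is therefore nonnegative, and $I=\int_0^\infty e^{-t}q_y\,dt$ is bounded away from zero for $L+1\le\beta_a\le\alpha$.

For $t\le t_1$, a private neighbor obeys

$$\dot q_j=q_j+\varepsilon q_a+O(\varepsilon^2k_je^t).$$

Since $\varepsilon k_jt_1\to0$, integration gives $q_j(t_1)=[I+o(1)]/(8M)$. Afterwards $\dot q_j=w(q_j)+o(1)$, so $q_j=1+o(1)$ for $t\ge\frac32\log k$.

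From then on $\Phi_a=(0,1)+o(1)$. Since $F(0,1)=0$, contraction yields $x_a=(0,s_a)+o(1)$ for all $t\ge2\log k$. The same holds for $b$, and $s_a\ne s_b$ with probability $1/2$.

(b) Take $F=(w(p),\,g(p)w(q))$, where now $g$ is smooth, $0\le g\le1$, $g=1$ for $|p|\le1/4$, and $g=0$ for $|p|\ge1/2$. The initial law is uniform on $\{3/4\le|p|\le5/4,\ |q|\le1\}$. We study $a$ and its $k-1$ leaves, up to the first time that one of them touches the boundary.

For each leaf put $N_j=\sigma\int_0^te^{-\varepsilon(t-s)}dW_j^q$, and let $\bar N$ be their average. We also use the processes $\sigma\int_0^te^{-(t-s)}dW$ built from the scalar noises of these nodes. By Gaussian maximal bounds, with probability tending to one, the following hold throughout $[0,k^2]$:

- each $N_j$ is $O(\sigma\sqrt{k\log k})=o(1)$;
- $\bar N$ and the unit-rate processes are $O(\sigma\sqrt{\log k})=o(k^{-1/2})$.

Subtracting a unit-rate process from a coordinate turns its equation into an ordinary differential equation with an error $o(k^{-1/2})$.

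Each leaf keeps $|p_j|\ge1/2$, so $g(p_j)=0$. For $t\ge\log k$, $p_j$ is within $o(1)$ of its initial sign. These signs average to $o(1)$ with probability tending to one. Contraction then gives $p_a=o(1)$, and so $g(p_a)=1$, for $t\ge2\log k$.

Let $z$ be the average of $q_j-N_j$ over the leaves. Exactly,

$$\dot z=\varepsilon(q_a-z).$$

For $t\ge2\log k$, the drift of $q_a$ is $w(q_a)+\alpha(z-q_a)+o(k^{-1/2})$. Let $\Psi(z)$ be the unique solution of $w(\Psi)+\alpha(z-\Psi)=0$. Since $\dot z=O(1/k)$ and the hub contracts at rate at least one, $q_a=\Psi(z)+o(k^{-1/2})$ for $t\ge3\log k$. From that time,

$$\dot z=\varepsilon\big[\Psi(z)-z+o(k^{-1/2})\big],\qquad z(3\log k)=z(0)+O(k^{-1}\log k).$$

The function $\Psi$ is odd and increasing, and it fixes $0$ and $\pm1$. Thus $\Psi(z)-z=w(\Psi(z))/\alpha$ has a simple repelling zero at $0$, simple attracting zeros at $\pm1$, and no others.

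By the central limit theorem, $|z(0)|$ is of order $k^{-1/2}$. With probability tending to one, it exceeds both error terms by a diverging factor. Hence $z$ keeps its sign and grows at a rate of order $\varepsilon$. After a time $C'k\log k$, both $z$ and $q_a$ stay within $o(1)$ of $\operatorname{sign}z(0)$. These signs are independent and fair for the two hubs.

Throughout, all $p$-coordinates of the star are at most $5/4+o(1)$ in modulus, and $|q_a|\le1+o(1)$. The formula

$$q_j(t)=e^{-\varepsilon t}q_j(0)+\varepsilon\int_0^te^{-\varepsilon(t-s)}q_a\,ds+N_j(t)$$

gives $|q_j|\le1+o(1)$ as well. So the boundary is not reached. For $\sigma=0$, the restriction $t\le k^2$ is not needed. ∎

Part (a) starts the nodes on unstable equilibria, and shows that case 1 of the Corollary has the right order. Part (b) needs no such tuning, and its hubs allow $\nu=1$. For $\sigma^2=1/(k_n\log^2k_n)$, case 2 gives synchronization for $T\ll k_n/\log^2k_n$, whereas it is lost at $T$ of order $k_n\log k_n$. The horizon $\sigma^2k_n^2$ therefore cannot be improved in general, apart from logarithms. Both examples can be made chaotic: appending a Lorenz factor to $F$, and increasing $\alpha$ accordingly, leaves the $(p,q)$ equations of the same form.

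In summary, we have determined when hub synchronization can be guaranteed for arbitrary oscillators on scale-free networks. In the noise-free model, the guaranteed lifetime is of order $\log k_n$, and a negative master stability function does not extend it. A noise amplitude equal to a small negative power of $k_n$ makes the lifetime infinite, for every vector field with stable hubs and every wiring. Noise far below $(k_n\log k_n)^{-1/2}$ does not suffice.

The hubs need not be connected or share any neighbor, and they need not exchange information. They agree because their neighborhoods sample the same statistics. The noise prevents a hub from imprinting its own state on its neighbors.

Our bounds are averages over time, so they complement the estimates on exponentially long time windows available for special maps [6,7]. Theorem 1 applies to the Rössler network simulated in Ref. [4], confined to a box, but we have not verified stability of its hubs under first-component coupling. The optimal noise exponent, between $\nu/(4m+2)$ and $1/2$, remains open.

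---

[1] A. Arenas, A. Díaz-Guilera, J. Kurths, Y. Moreno, and C. Zhou, Phys. Rep. **469**, 93 (2008).

[2] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **80**, 2109 (1998).

[3] T. Nishikawa, A. E. Motter, Y.-C. Lai, and F. C. Hoppensteadt, Phys. Rev. Lett. **91**, 014101 (2003).

[4] T. Pereira, Phys. Rev. E **82**, 036201 (2010); arXiv:1005.3803.

[5] T. Pereira, D. Eroglu, G. B. Bagci, U. Tirnakli, and H. J. Jensen, Phys. Rev. Lett. **110**, 234103 (2013); T. Pereira, S. van Strien, and J. S. W. Lamb, arXiv:1308.5526; R. M. Corder, Z. Bian, T. Pereira, and A. Montalbán, arXiv:2309.09974.

[6] T. Pereira, S. van Strien, and M. Tanzi, J. Eur. Math. Soc. **22**, 2183 (2020); arXiv:1704.06163.

[7] Z. Bian, J. S. W. Lamb, and T. Pereira, arXiv:2408.11178. The idea of discarding a hub's few high-degree neighbors, used in Eq. (8), appears there.

[8] A. Durmus, A. Eberle, A. Guillin, and R. Zimmer, Proc. Amer. Math. Soc. **148**, 5387 (2020); G. Tenaglia and M. Tanzi, arXiv:2609.05769.

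[9] Equations with Lipschitz coefficients and normal reflection in a convex domain have unique strong solutions: H. Tanaka, Hiroshima Math. J. **9**, 163 (1979).

[10] W. Lohmiller and J.-J. E. Slotine, Automatica **34**, 683 (1998); with noise, Q.-C. Pham, N. Tabareau, and J.-J. Slotine, IEEE Trans. Autom. Control **54**, 816 (2009).

[11] Fix $n$ and $\sigma>0$, and apply Lemma 1(a) to indicator functions for the whole network on $Q^n$. The total variation distance between any two time-one transition laws is then bounded away from 1, so the network is uniformly ergodic. From every initial condition, time averages converge almost surely to the stationary mean, which is also the limit of $\langle\cdot\rangle_T$ as $T\to\infty$.

[12] F.-Y. Wang, Probab. Theory Relat. Fields **109**, 417 (1997); M. Arnaudon, A. Thalmaier, and F.-Y. Wang, Bull. Sci. Math. **130**, 223 (2006).

[13] C. A. O'Cinneide, Numer. Math. **65**, 109 (1993); E. Solan and N. Vieille, J. Appl. Probab. **40**, 107 (2003).
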